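\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pdown}{P^{\downarrow}}
\newcommand{\Pup}{P^{\uparrow}}
\newcommand{\Sdown}{\mathcal{S}^{\downarrow}}
\newcommand{\Sup}{\mathcal{S}^{\uparrow}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Completeness Proof for Bipartite Matching Polytopes\\ with One Linearized Quadratic Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Walter's theorem, conjectured for perfect matchings by Klein, which describes the bipartite matching polytope extended by the product of two edge variables.
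  The only result from matching theory that we use is Birkhoff's theorem.
  We split a fractional matching into two parts with as few tight degree constraints as possible, and one count over the tight nodes then produces both exponential classes of inequalities.
  The same count gives the description for capacitated $b$-matchings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $m,n \geq 2$, and let $K_{m,n} = (V,E)$ be the complete bipartite graph with sides $U$ and $W$.
For $S \subseteq V$, we denote by $E[S]$ the set of edges with both endnodes in $S$, and by $\delta(S)$ the set of edges with exactly one.
We write $\delta(v) \coloneqq \delta(\{v\})$ and $x(J) \coloneqq \sum_{j \in J} x_j$.
The \emph{matching polytope} $R$ is the convex hull of the characteristic vectors $\chi(M) \in \{0,1\}^E$ of the matchings $M$.
By Birkhoff's theorem~\cite{Birkhoff46} (see also~\cite[Chapter~18]{Schrijver03}), $R$ is the solution set of
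\begin{alignat}{2}
  x_e          &\geq 0 &\qquad& \text{for all } e \in E, \label{eq:nonneg} \\
  x(\delta(v)) &\leq 1 &\qquad& \text{for all } v \in V. \label{eq:degree}
\end{alignat}

In the \emph{quadratic matching problem}, the objective also contains products of edge variables.
Buchheim and Klein~\cite{BuchheimK14} proposed to obtain cutting planes for such problems from the polytope in which only one product is linearized.
For spanning trees, this polytope was determined in~\cite{BuchheimK14,FischerF13}.
Klein~\cite{Klein14} studied it for bipartite perfect matchings, and Hupp, Klein and Liers~\cite{HuppKL15} did so for matchings in general graphs.

\medskip

Fix disjoint edges $e_1 = \{u_1,w_1\}$ and $e_2 = \{u_2,w_2\}$ with $u_i \in U$ and $w_i \in W$, and let $V^* \coloneqq e_1 \cup e_2$.
We are concerned with the polytope
\[
  P \coloneqq \conv\{ (x,y) : x = \chi(M) \text{ for a matching } M,\ y \in \{0,1\},\ y = x_{e_1} x_{e_2} \}.
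\]
Its \emph{monotonizations} $\Pdown$ and $\Pup$ are defined in the same way, with $y \leq x_{e_1} x_{e_2}$ and $y \geq x_{e_1} x_{e_2}$, respectively, in place of the last equation.
Two families of node sets are needed to describe them:
\begin{itemize}
\item
  $\Sdown$ consists of the sets $S \subseteq V$ with $S \cap V^* = \{u_1,u_2\}$ and $|S \cap U| = |S \cap W| + 1$, together with those with $S \cap V^* = \{w_1,w_2\}$ and $|S \cap W| = |S \cap U| + 1$.
\item
  $\Sup$ consists of the sets $S \subseteq V$ with $|S \cap U| = |S \cap W|$ for which $S \cap V^*$ is $\{u_1,w_2\}$ or $\{u_2,w_1\}$.
\end{itemize}
The constraints that involve $y$ are
\begin{alignat}{2}
  0 \leq y &\leq 1, \label{eq:bound} \\
  y &\leq x_{e_i} &\qquad& \text{for } i = 1,2, \label{eq:product} \\
  x(E[S]) + y &\leq \tfrac12 (|S|-1) &\qquad& \text{for all } S \in \Sdown, \label{eq:down} \\
  x(E[S]) + x_{e_1} + x_{e_2} - y &\leq \tfrac12 |S| &\qquad& \text{for all } S \in \Sup. \label{eq:up}
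\end{alignat}
The last two classes are due to Klein~\cite{Klein14}, who conjectured that no further inequalities are needed for perfect matchings.
Walter~\cite{Walter16} proved the stronger statement that \eqref{eq:nonneg}--\eqref{eq:up} describe $P$.
His proof, the only earlier one we know of, builds a different nonbipartite auxiliary graph for each of the two classes.
In each graph he verifies the blossom inequalities for a modified point, decomposes this point by Edmonds' theorem~\cite{Edmonds65}, rearranges the decomposition along alternating paths and cycles, and maps it back to $K_{m,n}$.

\medskip

The purpose of this paper is to give a proof that stays in $K_{m,n}$, treats both classes together, and modifies only one edge at a time.
Two of its ingredients are standard.
We examine an arbitrary facet, as Lov\'asz~\cite{Lovasz79} did for the matching polytope.
We also split a point according to the disjunction $x_{e_1} \in \{0,1\}$, as in the work of Balas~\cite{Balas79} and in lift-and-project methods~\cite{BalasCC93}.
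Disjunctive programming has been applied to bilinear terms over network polytopes by Khademnia and Davarnia~\cite{KhademniaD23}.
Our contribution is the observation that, at a point where all degree constraints have slack, the set $S$ of a tight inequality can be read off directly from a suitably chosen splitting.

\paragraph{Outline.}
In Section~\ref{sec:results} we state one lemma and deduce from it the descriptions of $P$, $\Pdown$ and $\Pup$, as well as Klein's conjecture.
The lemma is proved in Section~\ref{sec:lemma}.
Section~\ref{sec:b} adapts the argument to capacitated $b$-matchings, and Section~\ref{sec:discussion} comments on the method.

\section{Main results}
\label{sec:results}

\begin{lemma}
  \label{lem:main}
  If $(x,y) \in P$ satisfies all of Constraints~\eqref{eq:nonneg}--\eqref{eq:up} strictly, then $(x,y+\varepsilon)$ and $(x,y-\varepsilon)$ both lie in $P$ for some $\varepsilon > 0$.
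\end{lemma}

We postpone the proof to Section~\ref{sec:lemma} and first derive Theorems~2.3--2.5 of~\cite{Walter16}.

\begin{theorem}[Walter]
  \label{thm:main}
  $P$ is the solution set of Constraints~\eqref{eq:nonneg}--\eqref{eq:up}.
\end{theorem}

\begin{proof}
  Validity follows by rounding, as in~\cite[Section~6]{Walter16}.
  Let $x = \chi(M)$ for a matching $M$, and let $y = x_{e_1} x_{e_2}$.
  Constraints~\eqref{eq:nonneg}--\eqref{eq:product} are immediate.
  For $S \in \Sdown \cup \Sup$ we have $e_1,e_2 \in \delta(S)$, and so $2x(E[S]) + x_{e_1} + x_{e_2} \leq |S|$.
  Together with $2y \leq x_{e_1} + x_{e_2} \leq 2y+1$, this gives
  \[
    2 \bigl( x(E[S]) + y \bigr) \leq |S|
    \qquad\text{and}\qquad
    2 \bigl( x(E[S]) + x_{e_1} + x_{e_2} - y \bigr) \leq |S| + 1 .
  \]
  Both left-hand sides are even integers, so \eqref{eq:down} holds if $|S|$ is odd and \eqref{eq:up} holds if $|S|$ is even.

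  \medskip

  The empty matching, the single edges and $\{e_1,e_2\}$ yield $|E|+2$ affinely independent points, so $P$ is full-dimensional.
  It therefore remains to show that our constraints imply every facet-defining inequality $\langle a,x \rangle + \gamma y \leq a_0$ of $P$.
  If $\gamma = 0$, the inequality is valid for $R$, and hence follows from \eqref{eq:nonneg} and~\eqref{eq:degree}.

  If $\gamma \neq 0$, let $(x,y)$ lie in the relative interior of the facet.
  For every $\varepsilon > 0$, one of the points $(x,y \pm \varepsilon)$ is outside $P$.
  By Lemma~\ref{lem:main}, one of Constraints~\eqref{eq:nonneg}--\eqref{eq:up} is tight at $(x,y)$.
  Being valid for $P$, it is then tight on the whole facet.
  As its coefficient vector is nonzero, it is a positive multiple of the given inequality.
\end{proof}

\begin{corollary}
  \label{cor:monotone}
  $\Pdown$ is the solution set of \eqref{eq:nonneg}--\eqref{eq:down}, and $\Pup$ is the solution set of \eqref{eq:nonneg}--\eqref{eq:bound} and~\eqref{eq:up}.
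  In particular, $P = \Pdown \cap \Pup$.
\end{corollary}

\begin{proof}
  Both systems are valid, since lowering $y$ to $0$ preserves the first and raising $y$ to $1$ preserves the second.
  Conversely, for $x \in R$ the set $\{ y : (x,y) \in P \}$ is a nonempty interval $[\ell,h]$.
  By Theorem~\ref{thm:main}, $h$ is the least upper bound on $y$ in \eqref{eq:bound}--\eqref{eq:down}, and $\ell$ is the greatest lower bound in \eqref{eq:bound} and~\eqref{eq:up}.
  For this $x$, the two systems thus say $0 \leq y \leq h$ and $\ell \leq y \leq 1$, respectively.
  The result follows by convexity from $(x,0),(x,h) \in \Pdown$ and $(x,\ell),(x,1) \in \Pup$.
\end{proof}

\paragraph{Perfect matchings.}
Passing to the faces on which all degree constraints are tight gives the following statement, whose part about $P$ is Klein's conjecture.

\begin{corollary}
  If $m = n$ and only perfect matchings are admitted in the definitions of $P$, $\Pdown$ and $\Pup$, then the descriptions above hold with \eqref{eq:degree} replaced by $x(\delta(v)) = 1$ for all $v \in V$.
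\end{corollary}

\section{Proof of the main lemma}
\label{sec:lemma}

The proof uses two short claims, which are verified at the end of the section.
Let $(x,y)$ be as in Lemma~\ref{lem:main}, and put $\lambda \coloneqq x_{e_1}$ and $\mu \coloneqq 1 - \lambda$.
Strictness gives $0 < y < \lambda < 1$ and $y < x_{e_2}$.
A \emph{splitting} is a pair of nonnegative vectors $p,q \in \R^E$ with
\[
  p + q = x, \qquad q_{e_1} = 0, \qquad p(\delta(v)) \leq \lambda \quad\text{and}\quad q(\delta(v)) \leq \mu \quad \text{for all } v \in V .
\]

\begin{claim}
  \label{cl:splitting}
  A point $(x,y')$ lies in $P$ if and only if some splitting has $p_{e_2} = y'$.
\end{claim}

The \emph{tight nodes} of a splitting form the sets
\[
  X \coloneqq \{ v \in V : p(\delta(v)) = \lambda \}
  \qquad\text{and}\qquad
  Y \coloneqq \{ v \in V : q(\delta(v)) = \mu \} .
\]
These sets are disjoint because \eqref{eq:degree} is strict, and $u_1,w_1 \in X$ because $p_{e_1} = \lambda$.
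Among the splittings with $p_{e_2} = y$, choose one that minimizes $|X| + |Y|$.

Both $p_{e_2} = y$ and $q_{e_2} = x_{e_2} - y$ are positive.
Hence, if neither endnode of $e_2$ is tight, we can move a small amount from $p_{e_2}$ to $q_{e_2}$ or from $q_{e_2}$ to $p_{e_2}$, and the lemma follows from Claim~\ref{cl:splitting}.
So suppose that $e_2$ meets $X \cup Y$.
We will find a constraint that is tight at $(x,y)$, contrary to the hypothesis.

Neither $P$ nor the system of constraints changes when $U$ and $W$ exchange their roles.
We may therefore assume that $e_2$ meets
\[
  S \coloneqq A \cup B, \qquad\text{where } A \coloneqq X \cap U \text{ and } B \coloneqq Y \cap W .
\]
Note that $u_1 \in S$ and $w_1 \notin S$.

\begin{claim}
  \label{cl:cut}
  Let $e \in \delta(S) \setminus \{e_1,e_2\}$.
  If $e$ meets $A$, then $p_e = 0$.
  If $e$ meets $B$, then $q_e = 0$.
\end{claim}

We sum $p(\delta(v)) = \lambda$ over $v \in A$, and $q(\delta(v)) = \mu$ over $v \in B$.
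By Claim~\ref{cl:cut}, the results are
\begin{equation}
  p(E[S]) + \lambda + s = \lambda |A|
  \qquad\text{and}\qquad
  q(E[S]) + t = \mu |B| ,
  \label{eq:count}
\end{equation}
where the summand $\lambda$ comes from $e_1$, and the contributions of $e_2$ are
\[
  s \coloneqq \begin{cases} p_{e_2} & \text{if } S \cap e_2 = \{u_2\}, \\ 0 & \text{otherwise,} \end{cases}
  \qquad\qquad
  t \coloneqq \begin{cases} q_{e_2} & \text{if } S \cap e_2 = \{w_2\}, \\ 0 & \text{otherwise.} \end{cases}
\]
Now we count $E[S]$ from the opposite sides.
Since $A$ is nonempty and disjoint from $Y$, we have $q(E[S]) < \mu |A|$.
Since $B$ is disjoint from $X$, we have $p(E[S]) \leq \lambda |B|$, strictly if $B \neq \emptyset$.
Inserting these bounds into~\eqref{eq:count} yields
\begin{equation}
  -\frac{t}{\mu} \;<\; |A| - |B| \;\leq\; 1 + \frac{s}{\lambda} ,
  \label{eq:range}
\end{equation}
where the second inequality is also strict if $B \neq \emptyset$.

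\medskip
\noindent
\textbf{Case 1:} $w_2 \notin S$.
Then $u_2 \in S$, so $s = y < \lambda$ and $t = 0$.
Thus \eqref{eq:range} forces $|A| = |B| + 1$, and $S \in \Sdown$.
The sum of the two equations in~\eqref{eq:count} is $x(E[S]) + y = |B|$, so \eqref{eq:down} is tight.

\medskip
\noindent
\textbf{Case 2:} $w_2 \in S$.
Then $B \neq \emptyset$, $s = 0$ and $t \leq q_{e_2} \leq \mu$.
Thus \eqref{eq:range} forces $|A| = |B|$, and then $t > 0$.
Hence $u_2 \notin S$, $t = x_{e_2} - y$ and $S \in \Sup$.
The sum of the two equations in~\eqref{eq:count} is $x(E[S]) + x_{e_1} + x_{e_2} - y = |B|$, so \eqref{eq:up} is tight.

\medskip
\noindent
Both cases contradict the hypothesis, which proves Lemma~\ref{lem:main}. \qed

\begin{proof}[Proof of Claim~\ref{cl:splitting}]
  The point $(x,y')$ lies in $P$ exactly if $x$ is a convex combination of matchings in which those containing both $e_1$ and $e_2$ have total weight $y'$.
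  Given such a combination, let $p$ be the sum of the terms whose matchings contain $e_1$, and let $q$ be the sum of the others.
  The two groups have total weights $\lambda$ and $\mu$, so this is a splitting with $p_{e_2} = y'$.

  Conversely, for any splitting, $p/\lambda$ and $q/\mu$ are convex combinations of matchings by Birkhoff's theorem.
  As $p_{e_1} = \lambda$ and $q_{e_1} = 0$, the edge $e_1$ lies in every matching of the first combination and in none of the second.
  In the resulting combination for $x = p + q$, the matchings containing both $e_1$ and $e_2$ therefore have total weight $p_{e_2}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:cut}]
  If $e$ meets $A$, then one endnode lies in $X$ and the other in $W \setminus B$, so neither lies in $Y$.
  If $p_e > 0$, we can thus move a small amount from $p_e$ to $q_e$ and obtain a splitting with the same $p_{e_2}$, the same $Y$ and a smaller $X$.
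  This contradicts minimality.
  If $e$ meets $B$, then neither endnode lies in $X$, and $q_e > 0$ would let us shrink $Y$ by the opposite move.
\end{proof}

\section{Generalization to capacitated $b$-matchings}
\label{sec:b}

Walter~\cite[Section~6]{Walter16} extends Theorem~\ref{thm:main} to $b$-matchings by splitting nodes, and then to capacitated $b$-matchings by subdividing edges.
The argument above applies to both settings without changing the graph.

Let $b \in \Z_+^V$ and $c \in (\Z_+ \cup \{\infty\})^E$ with $c_{e_1} = c_{e_2} = 1$.
The polytope
\[
  R_{b,c} \coloneqq \{ x \in \R^E : 0 \leq x \leq c,\ x(\delta(v)) \leq b_v \text{ for all } v \in V \}
\]
has integral vertices, because incidence matrices of bipartite graphs are totally unimodular (see~\cite[Chapters~18 and~21]{Schrijver03}).
This fact takes the place of Birkhoff's theorem.
Let $P_{b,c}$ be the convex hull of the points $(x, x_{e_1} x_{e_2})$ with $x \in R_{b,c} \cap \Z^E$.

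\begin{theorem}[Walter]
  \label{thm:b}
  $P_{b,c}$ is described by the constraints of $R_{b,c}$, Constraints~\eqref{eq:bound} and~\eqref{eq:product}, and
  \begin{alignat}{2}
    x_{e_1} + x_{e_2} - y &\leq 1, \label{eq:bproduct} \\
    x(E[S] \cup F) + y &\leq \tfrac12 (r-1) &\qquad& \text{if $r$ is odd,} \label{eq:bdown} \\
    x(E[S] \cup F) + x_{e_1} + x_{e_2} - y &\leq \tfrac12 r &\qquad& \text{if $r$ is even.} \label{eq:bup}
  \end{alignat}
  Here $S \subseteq V$ and $F \subseteq \delta(S) \setminus \{e_1,e_2\}$ range over all sets for which $e_1,e_2 \in \delta(S)$ and $r \coloneqq b(S) + c(F)$ is finite.
\end{theorem}

The uncapacitated theorem of~\cite{Walter16} is the case in which $b_v = 1$ on $V^*$ and $c_e = \infty$ for $e \neq e_1,e_2$.
There $F = \emptyset$, the bounds $x_{e_i} \leq 1$ are redundant, and \eqref{eq:bproduct} is \eqref{eq:bup} for $S = \{u_1,u_2\}$.

\begin{proof}
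  Validity follows as before, now from $2x(E[S] \cup F) + x_{e_1} + x_{e_2} \leq r$.

  For completeness we may assume that $b$ and $c$ are positive.
  Indeed, replacing their zero entries by $2$ preserves all parities and so only relaxes the system.
  If a solution of the original system is a convex combination of integral points for the new data, then these points vanish wherever $x$ does, and hence are feasible for the original data.

  Now $P_{b,c} \supseteq P$ is full-dimensional, and by the facet argument of Theorem~\ref{thm:main} it suffices to prove the analogue of Lemma~\ref{lem:main}.
  Let $(x,y) \in P_{b,c}$ satisfy all constraints strictly, and put $\lambda \coloneqq x_{e_1}$ and $\mu \coloneqq 1 - \lambda$.
  A splitting is now a decomposition $x = p + q$ with $q_{e_1} = 0$ and $p/\lambda, q/\mu \in R_{b,c}$.
  Claim~\ref{cl:splitting} holds for $P_{b,c}$ with the same proof, since $c_{e_1} = c_{e_2} = 1$.
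  The sets $X \coloneqq \{ v : p(\delta(v)) = \lambda b_v \}$ and $Y \coloneqq \{ v : q(\delta(v)) = \mu b_v \}$ are again disjoint, and we choose a splitting with $p_{e_2} = y$ that minimizes $|X| + |Y|$.
  Strictness of \eqref{eq:bound}, \eqref{eq:product} and~\eqref{eq:bproduct} gives
  \[
    0 < p_{e_2} < \lambda \qquad\text{and}\qquad 0 < q_{e_2} < \mu .
  \]
  So we are done unless $e_2$ meets $X \cup Y$.
  By symmetry, suppose that it meets $S \coloneqq A \cup B$, where $A \coloneqq X \cap U$ and $B \coloneqq Y \cap W$.

  Among the edges $e \in \delta(S) \setminus \{e_1,e_2\}$, let $F_A$ contain those that meet $A$ and have $p_e > 0$, and let $F_B$ contain those that meet $B$ and have $q_e > 0$.
  On these edges, the move in the proof of Claim~\ref{cl:cut} must be blocked by a capacity.
  Thus $q_e = \mu c_e$ on $F_A$ and $p_e = \lambda c_e$ on $F_B$; in particular, these capacities are finite.
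  Put
  \[
    F \coloneqq F_A \cup F_B, \qquad H \coloneqq E[S] \cup F, \qquad \alpha \coloneqq b(A) + c(F_B), \qquad \beta \coloneqq b(B) + c(F_A),
  \]
  so that $r = \alpha + \beta$.
  Let $I_A$ and $I_B$ be the sets of edges in $\delta(S) \cap \{e_1,e_2\}$ that meet $A$ and $B$, respectively.
  Summing the degree constraints on $A$ and the capacity constraints on $F_B$ gives the left column below, and doing the same for $B$ and $F_A$ gives the right column:
  \begin{alignat}{2}
    p(H) + p(I_A) &= \lambda \alpha, &\qquad\qquad q(H) + q(I_B) &= \mu \beta, \label{eq:bcount} \\
    q(H) + q(I_A) &\leq \mu \alpha,  &\qquad\qquad p(H) + p(I_B) &\leq \lambda \beta. \notag
  \end{alignat}
  With $\sigma_i \coloneqq |e_i \cap A| - |e_i \cap B| \in \{-1,0,1\}$, subtraction yields
  \[
    \sigma_2 \frac{q_{e_2}}{\mu} \;\leq\; \alpha - \beta \;\leq\; \sigma_1 + \sigma_2 \frac{p_{e_2}}{\lambda} .
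  \]
  Since $A \cap Y = B \cap X = \emptyset$, both inequalities are strict if $A$ and $B$ are nonempty.
  \begin{itemize}
  \item
    If $\sigma_2 = 0$, then $u_2 \in A$ and $w_2 \in B$.
    Hence $0 < \alpha - \beta < \sigma_1 \leq 1$, which is impossible for an integer.
  \item
    If $\sigma_2 = 1$, then $0 < \alpha - \beta < \sigma_1 + 1$, so $\sigma_1 = 1$ and $\alpha = \beta + 1$.
    Here $I_A = \{e_1,e_2\}$ and $I_B = \emptyset$, and the sum of the equations~\eqref{eq:bcount} is $x(H) + y = \beta$.
    Thus \eqref{eq:bdown} is tight.
  \item
    If $\sigma_2 = -1$, then $-1 < \alpha - \beta < \sigma_1$, so $\sigma_1 = 1$ and $\alpha = \beta$.
    Here $I_A = \{e_1\}$ and $I_B = \{e_2\}$, and the sum of the equations~\eqref{eq:bcount} is $x(H) + x_{e_1} + x_{e_2} - y = \beta$.
    Thus \eqref{eq:bup} is tight.
  \end{itemize}
  Every case leads to a contradiction, and the theorem follows.
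\end{proof}

\section{Discussion}
\label{sec:discussion}

\paragraph{Proof technique.}
For fixed $x$, the splittings are the solutions of a flow problem, and $S$ plays the role of a cut.
At a general point, a node can be tight for both $p$ and $q$, and a change on one edge may have to be passed on along an alternating path.
Working in the relative interior of a hypothetical missing facet excludes such nodes, which is why moves on single edges suffice.
The balance conditions in the definitions of $\Sdown$ and $\Sup$ then come out of~\eqref{eq:range}, so no redundant inequalities have to be derived along the way.

\paragraph{Scope.}
We have reproved all the completeness theorems of~\cite{Walter16}.
For the question of which listed inequalities define facets, and for separation algorithms, we refer to Sections~4 and~5 of that paper.

\end{document}
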